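\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The local Euler obstruction and the distance function]
{The local Euler obstruction of determinantal varieties and the distance
to a diagonal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaffney, Grulha and Ruas proved that the variety of complex
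$(n+k)\times n$ matrices of rank less than $s$ has local Euler obstruction
$\binom{n}{s-1}$ at the origin. We prove this in about a page, from the
definition and linear algebra alone: the squared distance to a diagonal
matrix has $\binom{n}{s-1}$ critical points, all of even index. We then
recover their formulas for the Chern--Schwartz--MacPherson class and for
the Euler characteristic of the stabilization of an essentially isolated
determinantal singularity (EIDS).
\end{abstract}

\maketitle

\section*{Introduction}

The local Euler obstruction was introduced by MacPherson in \cite{M}, on the
way to his Chern classes of singular varieties. It is defined as a signed
count of the zeros of a section of the Nash bundle, but it is usually
computed by indirect means.

In \cite[Theo.\ 1.17]{GGR}, Gaffney, Grulha and Ruas found its value for the
variety $\Sigma^s\subset\Hom(\CC^n,\CC^{n+k})$ of matrices of rank less
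than $s$:
$$\Eu_0(\Sigma^s)=\binom{n}{s-1},\qquad 1\le s\le n,\quad k\ge 0.$$
They obtain a recurrence from the Lefschetz type theorem of Brasselet, L\^e
and Seade \cite{BLS}, insert the Euler characteristics of hyperplane sections
found by Ebeling and Gusein-Zade \cite{EG}, and solve the recurrence by
induction with a binomial identity.

Several other proofs are known. In \cite{Z1}, Zhang uses the formula of
Gonzalez-Sprinberg and Verdier and Chern class calculations on a product of
Grassmannians; this has the merit of working over any algebraically closed
field. He returns to the formula in \cite{Z2,Z3}. The argument of \cite{Z3},
for square matrices, is short, but it starts from a formula for the
Chern--Schwartz--MacPherson classes of the strata and from Aluffi's duality
theorem for Chern--Mather classes.

In \cite{LR}, L\H{o}rincz and Raicu compute the stalks of intersection
cohomology, which can also be read from a small resolution. To pass from
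these to the Euler obstruction one needs Kashiwara's index formula and the
irreducibility of the characteristic cycle \cite{BFL}. They point out that
the result is implicit in the work of Boe and Fu \cite{BF}.

In the first section we simply count the zeros. We move the center of the
distance function in MacPherson's definition from $0$ to a diagonal matrix
$D$. The zeros are then the matrices obtained by keeping $s-1$ of the $n$
diagonal entries of $D$, and completing a square shows that each counts $+1$.
The whole proof consists of Lemmas \ref{normal}, \ref{zeros} and \ref{even}.
It uses no theorem about the Euler obstruction, and no induction, resolution,
characteristic class or binomial identity. The
Chern--Schwartz--MacPherson class is deduced afterwards.

The ingredients are classical. Computing Euler obstructions by perturbing a
function or a $1$-form is an idea found in \cite{STV,EG2}. Lemma
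\ref{normal} is part of the well-known description of the limits of tangent
spaces to $\Sigma^s$ (see \cite[Section 1]{EG}). On the regular part, Lemma
\ref{zeros} is the Eckart--Young theorem \cite{EY} in its critical point
form; see \cite{HS,DHOST} for real matrices and \cite[Theo.\ 5]{K} for complex
ones. What is new, to our knowledge, is the observation that they combine
to evaluate MacPherson's definition directly. We prove each of the three
lemmas in full.

In the second section, which the first does not use, we prove the formula of
\cite[Theo.\ 2.8]{GGR} for the Euler characteristic of the stabilization of
an EIDS. Here too we count the critical points of one function, and this
replaces the multiplicities of pairs of modules, the successive hyperplane
sections and the L\^e--Teissier formula. The count takes place on the Tjurina
transform, which Ebeling and Gusein-Zade used in \cite{EG} to define indices
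of $1$-forms.

\section{The Euler obstruction and the Chern--Schwartz--MacPherson class of
generic determinantal varieties}

Let us recall the definition. Let $X$ be a small representative of a reduced
analytic germ $(X,0)\subset(\CC^N,0)$ of pure dimension $d$, and let $G(d,N)$
be the Grassmannian of $d$-planes. The \emph{Nash transform} $N(X)$ is the
closure in $X\times G(d,N)$ of the set of pairs $(x,T_xX)$, where $x$ runs
over the regular part $X_{\rm reg}$, or over any dense subset of it. The
\emph{Nash bundle} has fiber $T$ at the point $(x,T)$. A smooth real function
$h$ on $\CC^N$ gives a section of this bundle,
$$\nabla h(x,T)=\text{the orthogonal projection of }\operatorname{grad}h(x)
\text{ to }T.$$
We write $B_\eps$ for the closed ball of radius $\eps$ about $0$ and $S_\eps$
for its boundary. For small $\eps>0$, the section $\nabla\|x\|^2$ has no zero
over $S_\eps$.

\begin{definition}[{\cite[Section 3]{M}}]\label{def}
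The local Euler obstruction $\Eu_0(X)$ is the obstruction to extending
$\nabla\|x\|^2$ as a nowhere zero section from the part of $N(X)$ over
$S_\eps$ to the part over $B_\eps$, evaluated on the fundamental class.
\end{definition}

We have used the metric to turn MacPherson's form $d\|x\|^2$ into a vector
field. On a cone this is twice the lift of the radial field $x$, which is the
version of the definition used in \cite{GGR}.

An obstruction depends only on the homotopy class of the section on the
boundary, and is computed by counting with signs the zeros of an extension.
Over $X_{\rm reg}$ the Nash bundle is the tangent bundle. So the definition
can be read as follows. Suppose that, over $S_\eps$, the sections $\nabla h$
and $\nabla\|x\|^2$ are homotopic through nowhere zero sections. Suppose also
that all zeros of $\nabla h$ over $B_\eps$ lie over $X_{\rm reg}$ and are
nondegenerate critical points $p$ of $h|_{X_{\rm reg}}$. Then
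\begin{equation}\label{count}
\Eu_0(X)=\sum_p(-1)^{\operatorname{ind}(p)},
\end{equation}
where $\operatorname{ind}(p)$ is the Morse index.

\begin{definition}
For $k\ge0$ and $1\le s\le n$, the generic determinantal variety $\Sigma^s$
is the set of $A\in\Hom(\CC^n,\CC^{n+k})$ with $\rk A<s$.
\end{definition}

Put $r=s-1$. The matrices of rank $r$ form an orbit of
$\operatorname{GL}_{n+k}\times\operatorname{GL}_n$, open and dense in
$\Sigma^s$. The tangent space at such a matrix $A$ therefore consists of all
$UA+AV$, with $U$ and $V$ square matrices. We use the Hermitian product
$\langle A,B\rangle=\tr(B^*A)$, where $B^*$ is the conjugate transpose.

\begin{lemma}\label{normal}
If $(A,T)\in N(\Sigma^s)$ and $C\perp T$, then
$$CA^*=0,\qquad A^*C=0,\qquad \rk C\le n-r.$$
If $\rk A=r$, the two equations conversely imply $C\perp T$.
\end{lemma}

\begin{proof}
Suppose $\rk A=r$. Since
$\langle C,UA+AV\rangle=\tr(U^*CA^*)+\tr(V^*A^*C)$, the condition $C\perp T$
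is equivalent to the two equations. The first says that $C$ vanishes on the
$r$-dimensional space $\im A^*$, so $\rk C\le n-r$.

In general $(A,T)$ is a limit of pairs $(A_\nu,T_\nu)$ with $\rk A_\nu=r$,
and $C$ is the limit of its projections to $T_\nu^\perp$. The three
conditions are closed, so they pass to the limit.
\end{proof}

Let $D$ be the $(n+k)\times n$ matrix with distinct positive entries
$\lambda_1,\dots,\lambda_n$ on the diagonal and zeros elsewhere, chosen so
that $\|D\|<\eps$. Set
$$h(A)=\|A-D\|^2.$$
Then $\nabla h$ vanishes at $(A,T)$ exactly when $D-A\perp T$. For
$I\subset\{1,\dots,n\}$, let $D_I$ be obtained from $D$ by replacing
$\lambda_j$ with $0$ for all $j\notin I$.

\begin{lemma}\label{zeros}
The zeros of $\nabla h$ on $N(\Sigma^s)$ are the points over the matrices
$D_I$ with $|I|=r$. In particular, they all lie over the regular part.
\end{lemma}

\begin{proof}
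These points are zeros by the converse in Lemma \ref{normal}. Let $(A,T)$ be
any zero, and apply that lemma to $C=D-A$. From
$$n=\rk D\le\rk A+\rk C\le\rk A+n-r$$
we get $\rk A=r$. As $A^*C=0$, we have $D^*D=A^*A+C^*C$. As $CA^*=0$, the two
summands have product zero in either order. So $A^*A$ commutes with
$D^*D=\operatorname{diag}(\lambda_1^2,\dots,\lambda_n^2)$, and hence is
diagonal. Thus, for some set $I$ of $r$ indices, $\im A^*$ is spanned by the
basis vectors $e_i$ with $i\in I$, and $\ker A$ by the others. Since $C$
vanishes on $\im A^*$, we have $Ae_i=De_i$ for $i\in I$. Therefore $A=D_I$.
\end{proof}

\begin{lemma}\label{even}
Each $D_I$ with $|I|=r$ is a nondegenerate critical point of $h$ on the
regular part of $\Sigma^s$, and its Morse index is even.
\end{lemma}

\begin{proof}
The $\lambda_i$ were not ordered, so after permuting rows and columns we may
take $I=\{1,\dots,r\}$. Write $D$, and the matrices of rank $r$ near $D_I$,
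in blocks:
$$D=\begin{pmatrix}D_1&0\\0&D_2\end{pmatrix},\qquad
A=\begin{pmatrix}D_1+a&b\\c&c(D_1+a)^{-1}b\end{pmatrix},$$
with $D_1$ of size $r\times r$. The entries of $a,b,c$, indexed by their
positions in $A$, are local coordinates on $\Sigma^s$. Up to terms of order
three,
\begin{align*}
h(A)-h(D_I)&=\|a\|^2+\|b\|^2+\|c\|^2-2\re\langle cD_1^{-1}b,D_2\rangle\\
&=\|a\|^2+\|b\|^2+\|c\|^2
-2\sum_{i\le r<j\le n}\frac{\lambda_j}{\lambda_i}\re(b_{ij}c_{ji}).
\end{align*}
The entries of $a$ and of the last $k$ rows of $c$ contribute positive
squares. The other coordinates split into pairs $(y,z)=(b_{ij},c_{ji})$. With
$\mu=\lambda_j/\lambda_i$, such a pair contributes
$$|y|^2+|z|^2-2\mu\re(yz)=|z-\mu\bar y|^2+(1-\mu^2)|y|^2.$$
Since $\mu^2\ne1$, this real quadratic form is nondegenerate, of index $0$
or $2$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theo.\ 1.17]{GGR}}]\label{main}
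For $k\ge0$ and $1\le s\le n$, the variety
$\Sigma^s\subset\Hom(\CC^n,\CC^{n+k})$ satisfies
$$\Eu_0(\Sigma^s)=\binom{n}{s-1}.$$
\end{theorem}

\begin{proof}
The sections $\nabla\|A-\tau D\|^2$, $0\le\tau\le1$, join $\nabla\|A\|^2$ to
$\nabla h$. At a zero of one of them, Lemma \ref{normal} gives
$A^*(\tau D-A)=0$. Taking the trace, $\|A\|^2=\tau\langle D,A\rangle$, so
$\|A\|\le\|D\|<\eps$. Hence none of them vanishes over $S_\eps$. By Lemmas
\ref{zeros} and \ref{even}, formula \eqref{count} applies and has
$\binom nr$ terms, all equal to $1$.
\end{proof}

\begin{remark}
The proof explains two features noticed in \cite{GGR}. The answer does not
depend on $k$ because the extra rows only add positive squares to the
Hessian. Pascal's rule appears when we sort the points $D_I$ according to
whether $n\in I$.
\end{remark}

The values at the other points and the Chern--Schwartz--MacPherson class
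follow by the same steps as in \cite{GGR}.

\begin{corollary}\label{other}
If $p\in\Sigma^s$ has rank $j$, then $\Eu_p(\Sigma^s)=\binom{n-j}{s-1-j}$.
\end{corollary}

\begin{proof}
We may assume that the upper left $j\times j$ block of $p$ is invertible. A
nearby matrix $\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)$ has
rank $j+\rk(e-ca^{-1}b)$. So $(\Sigma^s,p)$ is the product of a smooth germ
with the germ at $0$ of $\Sigma^{s-j}\subset\Hom(\CC^{n-j},\CC^{n-j+k})$. The
Euler obstruction is an analytic invariant, unchanged by a smooth factor
\cite[Section 3]{M}.
\end{proof}

For $1\le i\le s\le n$, put $a_{is}=(-1)^{s-i}\binom{n-i}{s-i}$. This is the
coefficient of $z^{s-i}$ in $(1+z)^{s-1-n}$. Comparing the coefficients of
$z^{s-1-j}$ in $(1+z)^{s-1-n}(1+z)^{n-j}=(1+z)^{s-1-j}$, we get
\begin{equation}\label{inverse}
\sum_{i=j+1}^{s}a_{is}\binom{n-j}{i-1-j}=1,\qquad 0\le j<s.
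\end{equation}

\begin{theorem}[{\cite[Theo.\ 1.22, 1.23]{GGR}}]
We have $1_{\Sigma^s}=\sum_{i=1}^sa_{is}\Eu(\Sigma^i)$ as constructible
functions. Consequently the Chern--Schwartz--MacPherson class of $\Sigma^s$
is given in terms of Chern--Mather classes by
$$c_{\rm CSM}(\Sigma^s)=\sum_{i=1}^s(-1)^{s-i}\binom{n-i}{s-i}
c_{\rm CM}(\Sigma^i).$$
\end{theorem}

\begin{proof}
By Corollary \ref{other}, the first equality at a matrix of rank $j$ is
\eqref{inverse}. MacPherson's homomorphism $c_*$ sends $\Eu(V)$ to
$c_{\rm CM}(V)$ and $1_V$ to $c_{\rm CSM}(V)$ by definition, which gives the
second.
\end{proof}

\section{The Euler characteristic of the stabilization of an EIDS}

We begin with the objects that appear in the formula. As in
\cite[Theo.\ 2.8]{GGR}, we assume $q\ge n(n+k)$.

\begin{definition}[\cite{EG,GGR}]
Let $F\colon(\CC^q,0)\to(\Hom(\CC^n,\CC^{n+k}),0)$ be holomorphic and, away
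from $0$, transverse to the strata of constant rank. For $1\le i\le n$, the
germ ${}_iX=F^{-1}(\Sigma^i)$ is called an EIDS. It has pure dimension
$d(i)=q-(n-i+1)(n+k-i+1)$.

Let $F_u$ be a holomorphic one parameter deformation of $F=F_0$ which is
everywhere transverse to these strata for $u\neq0$. The stabilization of
${}_iX$ is ${}_i\widetilde X=B_\eps\cap F_u^{-1}(\Sigma^i)$, for
$0<|u|\ll\eps\ll1$. The multiplicity $m_{d(i)}({}_iX)$ is the number of those
critical points of a generic linear form on the regular part
$\{\rk F_u=i-1\}$ of ${}_i\widetilde X$ which tend to $0$ with $u$.
\end{definition}

Fix $i$, and put $r=i-1$ and $d=d(i)$. The \emph{Tjurina transform} is
$$Y_u=\{(x,K): K\in G(n-r,n),\ F_u(x)K=0\},\qquad \pi(x,K)=x.$$
By the rank of a point $x$ we mean the rank of $F_u(x)$. The map $\pi$ is an
isomorphism over the points of rank $r$. Over the stratum of points of rank
$j\le r$ it is a bundle with fiber $G(n-r,n-j)$. Let ${}_i\widetilde Y$ be the
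part of $Y_u$ over ${}_i\widetilde X$.

\begin{lemma}\label{tjurina}
Over an open set where $F_u$ is transverse to the strata, the following hold.
\begin{enumerate}
\item The equation $F_u(x)|_K=0$ defines $Y_u$ transversally, as a manifold of
dimension $d$. The image of $d\pi$ at $(x,K)$ contains the tangent space to
the stratum of $x$.
\item Given a smooth real function $h$, for almost every complex linear form
$l$ the critical points of $(h+\re l)\circ\pi$ lie over points of rank $r$
and are nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=F_u(x)$ have rank $j$. The linearization of the equation at $(x,K)$ is
$$\CC^q\times\Hom(K,K^\perp)\to\Hom(K,\CC^{n+k}),\qquad
(w,\varphi)\mapsto dF_u(w)|_K+A\varphi.$$
The term $A\varphi$ runs over $\Hom(K,\im A)$. By transversality, $dF_u$ maps
$\CC^q$ onto the normal space $\Hom(\ker A,\coker A)$ of the matrices of rank
$j$, and the kernel of this map is the tangent space to the stratum of $x$.
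Restricting to $K$, we get a surjection $\CC^q\to\Hom(K,\coker A)$. So the
linearization is onto, and $\im d\pi$ is the kernel of this surjection. This
proves (1), and shows that $\im d\pi$ has codimension $(n-r)(n+k-j)$.

Consider the triples $(x,K,\eta)$, where $(x,K)\in Y_u$, $x$ has rank $j$, and
$\eta$ is a complex linear form vanishing on $\im d\pi$. They form a complex
manifold of dimension
\begin{multline*}
q-(n-j)(n+k-j)+(n-r)(r-j)+(n-r)(n+k-j)\\=q-(r-j)(k+r-j),
\end{multline*}
which is less than $q$ if $j<r$. The point $(x,K)$ is critical exactly when
$\re l=\re\eta-dh(x)$ for such a triple. So the forms $l$ that give a critical
point over rank $j<r$ form a set of measure zero. On the manifold of points of
rank $r$, almost every linear perturbation of $h$ is a Morse function, by
Sard's theorem.
\end{proof}

\begin{proposition}\label{chiY}
For $2\le i\le n$ we have
$$\chi({}_i\widetilde Y)=\Eu_0({}_iX)+(-1)^{d(i)}m_{d(i)}({}_iX).$$
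\end{proposition}

\begin{proof}
The part of $N({}_iX)$ over the points of rank less than $r$, which include
$0$, is analytic and nowhere dense, so it has dimension less than $d$. The
triples $(x,T,\eta)$ with $(x,T)$ in this part and $\eta|_T=0$ thus form an
analytic set of dimension less than $q$. As in the last proof, we conclude:
\begin{itemize}
\item[($*$)] given $h$, for almost every $l$ the zeros of $\nabla(h+\re l)$ on
$N({}_iX)$ lie over points of rank $r$.
\end{itemize}
In particular there is a form $l_0$ such that $\nabla\re l_0$ has no zero over
$0$, hence none over $B_\eps$ for small $\eps$. We also take $\eps$ so small
that $S_\eps$ is transverse to the strata of ${}_iX$. By Lemma
\ref{tjurina}(1), the function $\|x\|^2\circ\pi$ then has no critical point on
$Y_0$ over $S_\eps$.

Choose a smooth function $h_0$ equal to $\re l_0$ near $B_{\eps/2}$ and to
$\|x\|^2$ near $S_\eps$. It is enough to let $u$ run through a sequence of
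nonzero values tending to $0$. Put $h=h_0+\re l$, with $l$ small and generic.
A countable union of null sets is null, so we may assume that the conclusions
of ($*$) and of Lemma \ref{tjurina}(2) hold for $h$, the latter both for $F_0$
away from $0$ and for every $F_u$ in the sequence.

First take $u=0$. As $l$ is small, $\nabla h$ has no zero over $B_{\eps/2}$,
and over $S_\eps$ it is homotopic to $\nabla\|x\|^2$ through nowhere zero
sections. Its zeros over $B_\eps$, and the critical points of $h\circ\pi$ on
$Y_0$ over $B_\eps\setminus\{0\}$, all lie over points of rank $r$, so they are
the same points. They are nondegenerate and lie over the shell
$\eps/2<\|x\|<\eps$. By \eqref{count}, their signs add up to $\Eu_0({}_iX)$.

Now take $u\ne0$ small. By Lemma \ref{tjurina}(1), over any compact set
avoiding $0$ the $Y_u$ form a smooth proper family for $u$ near $0$. Hence
${}_i\widetilde Y$ is a compact manifold with boundary, and along the boundary
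the gradient of $h\circ\pi$ points outwards. By the implicit function theorem
and compactness, the critical points over the closed shell persist with the
same signs, and no new ones appear there.

The remaining critical points lie over $B_{\eps/2}$. They are those of the
linear form $l_0+l$ on the regular part of ${}_i\widetilde X$. They tend to $0$
with $u$, since for $u=0$ there is no critical point over
$B_{\eps/2}\setminus\{0\}$. So there are $m_d({}_iX)$ of them. Each has index
$d$, being a nondegenerate critical point of the real part of a holomorphic
function. The Poincar\'e--Hopf theorem on ${}_i\widetilde Y$ now gives the
result.
\end{proof}

The formula for the stabilization follows by inverting a triangular system.

\begin{theorem}[{\cite[Theo.\ 2.8]{GGR}}]
Let $1\le t\le n$ and $n_{it}=(-1)^{k(t-i)}\binom{n-i}{n-t}$. Then
\begin{multline*}
\chi({}_t\widetilde X)=(-1)^{d(t)-d(1)}n_{1t}\,\chi({}_1\widetilde X)\\
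+\sum_{i=2}^tn_{it}\Big((-1)^{d(t)}m_{d(i)}({}_iX)
+(-1)^{d(t)-d(i)}\Eu_0({}_iX)\Big).
\end{multline*}
\end{theorem}

\begin{proof}
Let $\chi_j$ be the Euler characteristic with compact supports of the set
$\{x\in B_\eps:\rk F_u(x)=j\}$. The description of the fibers of $\pi$ gives
$$\chi({}_i\widetilde Y)=\sum_{j<i}\binom{n-j}{i-1-j}\chi_j.$$
Hence, by \eqref{inverse},
$$\sum_{i=1}^ta_{it}\,\chi({}_i\widetilde Y)=\sum_{j<t}\chi_j
=\chi({}_t\widetilde X).$$
Since $d(t)-d(i)\equiv(k+1)(t-i)\pmod 2$, we have
$a_{it}=(-1)^{d(t)-d(i)}n_{it}$. It remains to note that
${}_1\widetilde Y={}_1\widetilde X$, and to apply Proposition \ref{chiY} for
$i\ge2$.
\end{proof}

\end{document}
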